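\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dans}{\longrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ch}{ch}

\title{Blow-analytic invariants beyond zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to a real analytic function germ, in any number of variables, a diagram of finite complexes whose homotopy type is invariant under blow-analytic equivalence. As an application, we embed the classification of finite simplicial complexes into the blow-analytic and blow-Nash classifications of positive definite polynomials. On these polynomials the zeta functions, equivariant or not, only see the number of faces in each dimension.
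\end{abstract}

\maketitle

\section{Introduction}

Let $f:(\R^n,0)\dans(\R,0)$ be a non-zero analytic germ. A resolution of $f$ provides real hypersurfaces with multiplicities, so that each cell of its dual complex is labelled by a greatest common divisor. Given a set $D$ of positive integers closed under taking divisors, let $B_D(f)$ be the union of the closed cells whose label lies in $D$. We prove that the diagram formed by the $B_D(f)$ and their inclusions is independent of the resolution up to homotopy, and that it is an invariant of Kuo's blow-analytic equivalence \cite{Kuo} (theorem \ref{inv}). In particular it is an invariant of blow-Nash equivalence.

Germs in two variables have been classified by Koike and Parusi\'nski \cite{KP2}. In more variables, the invariants in use apart from the topological type come from the sets of arcs along which $f$ has a given order and leading coefficient. Fukui \cite{Fu} records which of these sets are empty. Koike and Parusi\'nski \cite{KP1} measure them with the Euler characteristic, Fichou with the virtual Betti numbers \cite{F1} and then with the equivariant ones \cite{F2}, and Campesato \cite{C1} in a Grothendieck ring of sets with an action of $\R^*$. The resulting zeta functions classify simple singularities \cite{F3} and Brieskorn polynomials \cite{C2}. They also recover the weights of convenient weighted homogeneous polynomials in three variables \cite{FF}. One may therefore ask how close to a classification a finer measure could come. The main result of this paper shows that every such measure misses an arbitrary simplicial complex.

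By a complex on $[n]=\{1,\dots,n\}$ we mean a non-empty set $K$ of non-empty proper subsets of $[n]$ that is closed under taking non-empty subsets. Every non-empty finite simplicial complex is of this form for $n$ large. Its face numbers are the numbers $\varphi_k(K)$ of members with $k$ elements.

\begin{thm}\label{main}
Let $n\geq 3$. To each complex $K$ on $[n]$ one can associate a polynomial $f_K\in\Z[x_1,\dots,x_n]$, positive outside the origin and topologically equivalent to $x_1^2+\dots+x_n^2$, with the following properties.
\begin{enumerate}
\item The germs $f_K$ and $f_L$ are blow-analytically equivalent if and only if $K$ and $L$ are isomorphic. The same holds for blow-Nash equivalence.
\item For a set $D$ that depends only on $n$, the space $B_D(f_K)$ is homotopy equivalent to $K$.
\item If $K$ and $L$ have the same face numbers, then the arc spaces of $f_K$ and $f_L$ are, at every order, equivariantly piecewise isomorphic by permutations of coordinates. In particular the invariants of \cite{Fu,KP1,F1,F2,C1} coincide for $f_K$ and $f_L$.
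\end{enumerate}
\end{thm}

It follows that the number of classes with the same topological type and the same zeta functions can be doubly exponential in $n$ (corollary \ref{count}). Among germs of the kind we construct, this number is always finite (proposition \ref{finite}). We do not obtain a classification of arbitrary germs. The new invariants are defined for all germs, but they are shown to be complete only on the family $f_K$.

The invariance of the homotopy type of a dual complex is due, in the complex setting, to Stepanov \cite{St} and Thuillier \cite{T}; see also \cite{ABW,P}. The elementary moves in lemma \ref{step} are real versions of those used in \cite{St,ABW,P}. The whole dual complex carries no information here, since the ambient space is smooth. The point is to find subcomplexes that survive these moves and that do not involve the Jacobian determinant, which blow-analytic equivalence does not control.

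In section \ref{sect-mod} we recall what we need about real modifications. We construct the complexes $B_D(f)$ and prove their invariance in section \ref{sect-div}. We compute them for sums of squares of monomials in section \ref{sect-mon}, and we prove theorem \ref{main} in section \ref{sect-app}.

\section{Real modifications}\label{sect-mod}

Throughout, $n\geq2$ and $f:(\R^n,0)\dans(\R,0)$ is a non-zero analytic germ.

\subsection{Blow-analytic equivalence}

A real modification in the sense of Kuo is the real part of a proper bimeromorphic map, compatible with conjugation, from a complex manifold onto a neighbourhood of $0\in\mathbb C^n$. We call \emph{modification} a map
$$\sigma:(M,Z)\dans(\R^n,0),\qquad Z=\sigma^{-1}(0),$$
obtained from such a map, possibly the identity, by finitely many further blowings-up with nonsingular nowhere dense real analytic centres. All objects on $M$ are germs along the compact set $Z$. A modification is an isomorphism over a dense open set whose preimage is dense.

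\begin{defi}\label{def-ba}
Two germs $f$ and $g$ are \emph{blow-analytically equivalent} if there exist modifications $\sigma:(M,Z)\dans(\R^n,0)$ and $\sigma':(M',Z')\dans(\R^n,0)$, and an analytic isomorphism $\Phi:(M,Z)\dans(M',Z')$, such that $f\circ\sigma=g\circ\sigma'\circ\Phi$ and $\Phi$ induces a homeomorphism of $(\R^n,0)$.
\end{defi}

Blow-Nash equivalence \cite{F2} asks in addition that these data be Nash and that $\Phi$ preserve the multiplicities of the Jacobian determinants. It implies blow-analytic equivalence.

\subsection{Models}

\begin{defi}
A \emph{model} of $f$ is a modification $\sigma:(M,Z)\dans(\R^n,0)$ together with a finite family $(E_i)_{i\in J}$ of nonsingular hypersurfaces with simple normal crossings, such that:
\begin{itemize}
\item each $E_i\cap Z$ is non-empty and connected;
\item $Z=\bigcup_{i\in J_0}E_i$, where $J_0=\{i\in J: E_i\subset Z\}$;
\item near each point of $Z$, the function $f\circ\sigma$ is a unit times $\prod y_i^{N_i}$, where $y_i$ is a local equation of $E_i$ and $N_i\geq0$.
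\end{itemize}
A \emph{morphism} of models $M'\dans M$ is an analytic map over $\R^n$ under which each $y_i$ pulls back locally to a unit times a monomial $\prod_j (y'_j)^{a_{ij}}$.
\end{defi}

The first condition can always be achieved by splitting the $E_i$ into components. It ensures that $N_i$ and $a_{ij}$ do not depend on the point. Note that $N_i>0$ for $i\in J_0$. By density, there is at most one morphism between two given models.

Let $C\subset M$ be a nowhere dense closed submanifold that has normal crossings with the $E_i$ and is not one of them, with $C\cap Z$ non-empty and connected. The \emph{elementary step} with centre $C$ blows up $C$, replaces the $E_i$ by their strict transforms, and adds the preimage $E_0$ of $C$ to the family. If $C$ is a hypersurface, this only adds $C$ to the family. An elementary step turns a model into a model, and it is a morphism.

We use two classical results.

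\begin{enumerate}
\item[(P)] \emph{Principalisation} \cite{H1,BM}. Near a compact subset of a real analytic manifold, consider a family of hypersurfaces with simple normal crossings, possibly empty, and a coherent ideal with nowhere dense zero set. After finitely many elementary steps, the pull-back of the ideal is locally generated by a monomial in the equations of the hypersurfaces of the family.
\item[(C)] \emph{Chow's lemma} \cite{H2}. A real modification in the sense of Kuo is dominated, over a neighbourhood of $0$, by the blowing-up of a non-zero ideal of $\mathcal O_{\R^n,0}$.
\end{enumerate}

Applying (P) to $f\circ\sigma$ and to the pull-back of the maximal ideal, we see that any modification can be blown up to a model.

\begin{lemma}\label{dom}
Let $M_1$ and $M_2$ be models of $f$. There exists a model $M_1'$, obtained from $M_1$ by elementary steps, with a morphism $M_1'\dans M_2$.
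\end{lemma}

\begin{proof}
Write $M_2=X_r\dans\cdots\dans X_0\dans\R^n$, where $X_0$ is a real modification in the sense of Kuo and the other maps are blowings-up. Apply (P) on $M_1$ to the ideal given by (C). The resulting model maps to $X_0$.

Suppose that we have obtained a model mapping to $X_k$. By density, the preimage of the centre of $X_{k+1}\dans X_k$ is nowhere dense. After applying (P) to its ideal, the map lifts to $X_{k+1}$.

Once we reach $M_2$, apply (P) to the product of the ideals of its hypersurfaces. A factor of a monomial is a unit times a monomial, so the map is now a morphism.
\end{proof}

\section{Divisibility complexes}\label{sect-div}

\subsection{Definition}

Let $M$ be a model. For $I\subset J$ put $E_I=\bigcap_{i\in I}E_i$. A \emph{stratum} of index $I$ is a connected component $Y$ of $E_I$, where $I\cap J_0\neq\emptyset$. We associate to it the cone and the positive integer
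$$\tau_Y=\{v\in\R_{\geq0}^I:\ v_i>0\text{ for some }i\in I\cap J_0\},\qquad m_Y=\gcd(N_i,\ i\in I).$$
If $Y\subset Y'$ are strata, we identify $\tau_{Y'}$ with the corresponding face of $\tau_Y$. In that case $m_Y$ divides $m_{Y'}$. Let $\Delta(M)$ be the space obtained by gluing the cones along these faces.

From now on, $D$ denotes a set of positive integers that contains all the positive divisors of its elements.

\begin{defi}
The \emph{divisibility complex} of $M$ with respect to $D$ is
$$B_D(M)=\bigcup_{m_Y\in D}\tau_Y\ \subset\ \Delta(M).$$
\end{defi}

It has the homotopy type of a finite complex: shrink the coordinates outside $J_0$ to zero and normalise the sum of the others. For $D\subset D'$ we have $B_D(M)\subset B_{D'}(M)$. We denote by $B(M)$ the diagram formed by all these spaces and inclusions. An \emph{equivalence} of such diagrams is a family of homotopy equivalences, one for each $D$, commuting with the inclusions.

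Let $\phi:M'\dans M$ be a morphism and let $Y'$ be a stratum of $M'$ of index $I'$. Put
$$I=\{i\in J:\ a_{ij}>0\text{ for some }j\in I'\}.$$
Then $\phi(Y')$ lies in a single component $Y$ of $E_I$. If $E'_j\subset Z'$, then $\phi(E'_j)\subset Z$, so that $a_{ij}>0$ for some $i\in J_0$. Thus $Y$ is a stratum, and
$$\phi_*(v)=\Big(\sum_j a_{ij}v_j\Big)_{i\in I}$$
maps $\tau_{Y'}$ to $\tau_Y$. These maps agree on faces. They define a continuous map $\phi_*:\Delta(M')\dans\Delta(M)$, compatible with composition.

Since $N'_j=\sum_i a_{ij}N_i$, the integer $m_Y$ divides $m_{Y'}$. Therefore $\phi_*$ maps $B_D(M')$ to $B_D(M)$ for every $D$.

\subsection{Invariance}

\begin{lemma}\label{step}
If $\phi:M'\dans M$ is an elementary step, then $\phi_*:B(M')\dans B(M)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $C$ be the centre and put $I=\{i\in J:C\subset E_i\}$. Denote by $e_i$ the basis vectors of the cones. Then $\phi_*(e_i)=e_i$ for $i\neq0$, and
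\begin{equation}\label{N0}
\phi_*(e_0)=\sum_{i\in I}e_i,\qquad N_0=\sum_{i\in I}N_i.
\end{equation}
Moreover $E_0\subset Z'$ if and only if $I$ meets $J_0$.

In local coordinates, $C$ is a coordinate subspace and the $E_i$ are coordinate hyperplanes. Since real projective spaces are connected, the strata of $M'$ are the following.
\begin{itemize}
\item Those whose index does not contain $0$ are the strict transforms of the strata of $M$ not contained in $C$.
\item Those of index $\{0\}\cup H_1\cup H_2$, with $H_1\subset I$ and $H_2\cap I=\emptyset$, exist only if $|H_1|<\codim C$. They are then the projectivised normal bundles of $C$ in $E_{H_1}$, restricted to the components $W$ of $C\cap E_{H_2}$.
\end{itemize}
We distinguish two cases.

\emph{Case $\codim C=|I|$.} Here $C$ is a component of $E_I$, and $H_1$ runs over the proper subsets of $I$. By the above description, $\Delta(M')$ is obtained from $\Delta(M)$ by the star subdivision at $\sum_{i\in I}e_i$ of the cones $\tau_Y$ with $Y\subset C$. The map $\phi_*$ is the corresponding homeomorphism.

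Such a cone $\tau_Y$ is covered by the cones with $W=Y$ and $|H_1|=|I|-1$. By \eqref{N0}, these have the label $m_Y$. Hence $\phi_*$ maps $B_D(M')$ homeomorphically onto $B_D(M)$.

\emph{Case $\codim C>|I|$.} No stratum of $M$ is contained in $C$. So $\Delta(M)$ is a subcomplex of $\Delta(M')$, we have $B_D(M)\subset B_D(M')$, and $\phi_*$ is a retraction.

The choice $H_1=I$ is now allowed. Hence the cone attached to $(H_1,H_2,W)$ is a face of the cone $\tau$ attached to $(I,H_2,W)$. If the label of the former is in $D$, so is the label of $\tau$. On $\tau$ put
$$h_s(v)=v+s\,v_0\Big(\sum_{i\in I}e_i-e_0\Big),\qquad 0\leq s\leq1.$$
This point stays in $\tau$: only the coordinate $v_0$ decreases, and if $E_0\subset Z'$ then $I$ meets $J_0$.

These homotopies agree on common faces and fix the points where $v_0=0$. Extended by the identity on $\Delta(M)$, they form a homotopy from the identity to $\phi_*$ that preserves every $B_D(M')$. Thus $\phi_*$ is a deformation retraction of $B_D(M')$ onto $B_D(M)$.
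\end{proof}

\begin{thm}\label{inv}
Up to a chain of equivalences, the diagram $B(M)$ does not depend on the model $M$ of $f$. We denote it by $B(f)$. If $f$ and $g$ are blow-analytically equivalent, then $B(f)$ and $B(g)$ are related by a chain of equivalences.
\end{thm}

\begin{proof}
We first show that any morphism $\phi_1:M_1\dans M_0$ induces an equivalence. Lemma \ref{dom} and the uniqueness of morphisms give $\phi_2:M_2\dans M_1$ such that $\phi_1\phi_2$ is a composition of elementary steps. In the same way we get $\phi_3:M_3\dans M_2$ such that $\phi_2\phi_3$ is a composition of elementary steps.

By lemma \ref{step}, for each $D$ the map $(\phi_2)_*$ has both a left and a right homotopy inverse. So it is a homotopy equivalence, and then so is $(\phi_1)_*$. Any two models receive morphisms from a third one by lemma \ref{dom}, and the first assertion follows.

Now let $\sigma$, $\sigma'$ and $\Phi$ be as in definition \ref{def-ba}. Blow up $M$ to a model of $f$, and transport the centres and the hypersurfaces by $\Phi$. We obtain a model of $g$ with the same strata and the same multiplicities, hence with the same diagram.
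\end{proof}

\begin{rmk}
We did not use the fact that $\Phi$ induces a homeomorphism. So $B(f)$ is also an invariant of the almost blow-analytic equivalence of Fichou and Shiota \cite{FS}.
\end{rmk}

\section{The case of sums of squares of monomials}\label{sect-mon}

Put $Q=\R^n_{\geq0}$ and $Q^\circ=\R^n_{>0}$. For $v\in Q$ write $|v|=\sum v_i$ and $\mu(v)=\min v_i$.

\subsection{Computation of the divisibility complexes}

A \emph{support function} is a continuous concave function $N:Q\dans\R$ that is positive on $Q^\circ$, zero on the boundary of $Q$, and linear with integer coefficients on each cone of a finite rational subdivision of $Q$.

Let $A(N)$ be the set of $a\in\Z^n$ such that the cone
$$Q_a=\{v\in Q:\ N(v)=\langle a,v\rangle\}$$
has non-empty interior. By concavity $N=\min_{a\in A(N)}\langle a,\cdot\rangle$. So the cones $Q_a$ are convex, and the vectors $a\in A(N)$ are non-zero with nonnegative entries. We put
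$$f_N=\sum_{a\in A(N)}x^{2a}.$$

Since $N$ vanishes in the relative interior of each facet of $Q$, the polynomial $f_N$ contains a pure power of each variable. It is therefore proper and strictly increasing along each half-line issuing from $0$. The homeomorphism $x\mapsto\sqrt{f_N(x)}\,x/\|x\|$ shows that $f_N$ is topologically equivalent to $\|x\|^2$.

\begin{prop}\label{toric}
The diagram $B(f_N)$ is represented by the subsets
$$B_D(f_N)=\bigcup_{a\in A(N),\ 2\gcd(a)\in D}Q_a\cap Q^\circ$$
of $Q^\circ$, where $\gcd(a)$ is the greatest common divisor of the entries of $a$.
\end{prop}

\begin{proof}
Choose a regular fan with support $Q$, on whose cones both $N$ and $\mu$ are linear. Let $\sigma:M\dans\R^n$ be the real part of the associated toric modification, with its toric hypersurfaces.

The pull-back of the maximal ideal is locally generated by a monomial. Its order along the hypersurface of a primitive ray $v$ is $\mu(v)$. So $Z$ is the union of the hypersurfaces whose ray lies in $Q^\circ$. In the chart of a maximal cone contained in $Q_a$, the function $f_N\circ\sigma$ is the pull-back of $x^{2a}$ multiplied by $1$ plus a sum of squares of monomials. Thus $M$ is a model, with multiplicities $2N(v)$.

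Each non-empty $E_I$ with $I\cap J_0\neq\emptyset$ is a compact real toric manifold. It is connected, because the closure of each of its orthants contains all its fixed points. Hence $\Delta(M)$ is identified with $Q^\circ$, subdivided by the fan.

Every cone is a face of a maximal one, so $B_D(M)$ is a union of maximal cones. The rays of a maximal cone contained in $Q_a$ form a basis of $\Z^n$, so its label is $2\gcd(a)$.
\end{proof}

\begin{ex}
For $f=x^6+x^4y^4+y^{14}$, the three cones $Q_a$ have the successive labels $6$, $4$ and $14$. If $D$ is the set of integers not divisible by $4$, then $B_D(f)$ has two connected components.
\end{ex}

\subsection{Prescribing the divisibility complexes}\label{presc}

Consider finitely many functions $\lambda_\alpha$, each of which is the minimum of finitely many primitive integral linear forms. Assume that the convex cones
$$C_\alpha=\{v\in Q\setminus\{0\}:\ \lambda_\alpha(v)\geq0\}$$
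have non-empty interior and are contained in $Q^\circ$. Choose an integer $R$ so large that
$$N_1=R|v|+\sum_\alpha\min(\lambda_\alpha,0)$$
is positive on $Q\setminus\{0\}$. Then choose an integer $R'$ so large that $R'\mu>N_1$ on all the $C_\alpha$, and put $N_0=\min(N_1,R'\mu)$.

\begin{lemma}\label{bump}
For integers $P\geq1$ and $0\leq c_\alpha\leq P$, the function
$$N=PN_0+\sum_\alpha c_\alpha\max(\lambda_\alpha,0)$$
is a support function. For $v\in Q^\circ$ outside finitely many hyperplanes, its differential at $v$ satisfies
\begin{equation}\label{cong}
d_vN\equiv\sum_{\alpha:\ v\in C_\alpha}c_\alpha\,d_v\lambda_\alpha\pmod P,
\end{equation}
and each $d_v\lambda_\alpha$ is primitive.
\end{lemma}

\begin{proof}
Only concavity needs an argument, and it can be checked locally on the convex set $Q\setminus\{0\}$. Near a point outside all the $C_\alpha$ we have $N=PN_0$, which is concave. Near a point of some $C_\alpha$ we have $N_0=N_1$. Using $\max(\lambda,0)=\lambda-\min(\lambda,0)$, we get there
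$$N=PR|v|+\sum_\alpha\big((P-c_\alpha)\min(\lambda_\alpha,0)+c_\alpha\lambda_\alpha\big),$$
which is a sum of concave functions.
\end{proof}

By proposition \ref{toric}, the set $B_D(f_N)$ is the closure in $Q^\circ$ of the set of generic points $v$ such that $2\gcd(d_vN)\in D$. Formula \eqref{cong} lets us prescribe this set.

\begin{cor}
Let $D$ be the set of integers prime to $3$. Every compact polyhedron $X\subset\R^{n-1}$ is homotopy equivalent to $B_D(f)$ for some positive definite polynomial $f$ in $n$ variables. In particular, for $n\geq6$ every finitely presented group occurs as $\pi_1(B_D(f))$.
\end{cor}

\begin{proof}
Up to homeomorphism, $X$ is a subcomplex of a rational triangulation of the simplex $\{v\in Q:|v|=1\}$, disjoint from its boundary. Its second derived neighbourhood is homotopy equivalent to $X$. It is a union of rational $(n-1)$-simplices with disjoint interiors. Apply lemma \ref{bump} to the cones over these simplices, with $P=3$ and all $c_\alpha=1$. For the last assertion, recall that every finite $2$-complex embeds in $\R^5$.
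\end{proof}

\section{Application to blow-Nash equivalence}\label{sect-app}

\subsection{The germ of a simplicial complex}

Let $n\geq3$. For a non-empty proper subset $S$ of $[n]$, let $\lambda_S$ be the minimum of the linear forms
$$n^2(v_j-v_i)-|v|\quad(i\in S,\ j\notin S),\qquad\qquad n^2v_i-|v|\quad(i\in[n]).$$
Each of these forms has a coefficient equal to $-1$, so it is primitive. The associated cones $C_S$ lie in $Q^\circ$.

\begin{lemma}\label{chain}
The cones $C_{S_1},\dots,C_{S_r}$ have a common point if and only if the $S_i$ form a chain for inclusion. In that case their intersection has non-empty interior.
\end{lemma}

\begin{proof}
If $v\in C_S$, then the coordinates of $v$ indexed by $S$ are strictly smaller than all the others. The subsets with this property form a chain. Conversely, after permuting the coordinates, a chain consists of sets of the form $[k]$. All the $\lambda_{[k]}$ are positive at $(1,2,\dots,n)$, since $n^2>n(n+1)/2$.
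\end{proof}

Let $N_0$ be the function attached in section \ref{presc} to the family of \emph{all} the $\lambda_S$. It is invariant under permutations of coordinates. Choose distinct odd primes $p_1,\dots,p_{n-1}$ and let $P$ be their product. For a complex $K$ on $[n]$, put
$$N_K=PN_0+\sum_{S\in K}\frac{P}{p_{|S|}}\max(\lambda_S,0),\qquad f_K=f_{N_K}.$$
By lemma \ref{bump}, $N_K$ is a support function. So $f_K$ is positive outside the origin and topologically equivalent to $\|x\|^2$.

\begin{proof}[Proof of theorem \ref{main}, (1) and (2)]
A point $v$ lies in at most one cone $C_S$ with $|S|=k$. Reduce \eqref{cong} modulo $p_k$. For $v$ generic, we find that $p_k$ does not divide $2\gcd(d_vN_K)$ if and only if $v\in C_S$ for some $S\in K$ with $|S|=k$.

Let $D_k$ be the set of positive integers prime to $p_k$, and let $D=\bigcup_kD_k$. Proposition \ref{toric} and lemma \ref{chain} give
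\begin{align*}
B_{D_k}(f_K)&=\bigsqcup_{S\in K,\ |S|=k}C_S,\\
B_{D_k\cap D_{k+1}}(f_K)&=\bigsqcup_{\substack{S\subset S'\text{ in }K\\ |S|=k,\ |S'|=k+1}}C_S\cap C_{S'},\\
B_D(f_K)&=\bigcup_{S\in K}C_S.
\end{align*}

By lemma \ref{chain}, the nerve of the convex sets $(C_S)_{S\in K}$ is the barycentric subdivision of $K$. The nerve theorem, applied to their compact sections by $|v|=1$, proves (2).

The connected components of $B_{D_k}(f_K)$ correspond to the members of $K$ with $k$ elements. Those of $B_{D_k\cap D_{k+1}}(f_K)$ correspond to the pairs $S\subset S'$ above. The inclusions into $B_{D_k}(f_K)$ and $B_{D_{k+1}}(f_K)$ send such a pair to $S$ and to $S'$ respectively. So $B(f_K)$, up to a chain of equivalences, determines $K$ as a partially ordered set, hence as a simplicial complex.

By theorem \ref{inv}, if $f_K$ and $f_L$ are blow-analytically equivalent, then $K$ and $L$ are isomorphic. Conversely, an isomorphism from $K$ to $L$ extends to a permutation of $[n]$, and this permutation of coordinates takes $f_K$ to $f_L$. The two germs are then blow-Nash equivalent. This proves (1).
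\end{proof}

\subsection{Zeta functions}

Let $\mathcal L_m$ be the space of polynomial arcs $\gamma:(\R,0)\dans(\R^n,0)$ of degree at most $m$. The group $\R^*$ acts on it by rescaling the parameter $t$. Put
$$A_m(f)=\{\gamma\in\mathcal L_m:\ f\circ\gamma(t)=ct^m+\cdots,\ c\neq0\},$$
and let $A_m^\pm(f)$ be the subsets where $c=\pm1$. With $\beta$ the virtual Poincar\'e polynomial \cite{MP}, the naive zeta function is
$$Z_f(T)=\sum_{m\geq1}\beta(A_m(f))\,u^{-mn}T^m.$$
The equivariant zeta functions of \cite{F2} use instead the equivariant virtual Poincar\'e series of $A_m^\pm(f)$, with the action $t\mapsto-t$ for $m$ even. The zeta functions of \cite{KP1,F1,C1} are likewise obtained from additive invariants of $A_m(f)$, equipped with the function $c$ and the action of $\R^*$. Part (3) of theorem \ref{main} is therefore a consequence of the following statement.

For $v\in\{1,\dots,m,\infty\}^n$, let $X_v\subset\mathcal L_m$ be the set of arcs whose coordinates have orders $v_1,\dots,v_n$. These sets are Zariski locally closed and $\R^*$-stable, and they partition $\mathcal L_m$.

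\begin{prop}\label{same}
Assume that $K$ and $L$ have the same face numbers. For each $m$ there exists a bijection $\Theta$ of $\mathcal L_m$ that permutes the $X_v$, is given on each of them by a permutation of coordinates, and is such that $f_K\circ\gamma$ and $f_L\circ\Theta(\gamma)$ have the same leading term for every $\gamma$.
\end{prop}

\begin{proof}
Assume first that $v$ has finite entries. Let $\gamma\in X_v$ have leading coefficients $b=(b_1,\dots,b_n)\in(\R^*)^n$. For a support function $N$, no cancellation occurs in $f_N\circ\gamma$, and its leading term is
\begin{equation}\label{lead}
t^{2N(v)}\sum_{a\in A(N),\ v\in Q_a}b^{2a}.
\end{equation}
The cones $Q_a$ are convex with non-empty interior. So the vectors $a$ in this sum are exactly the linear pieces of the germ of $N$ at $v$, and \eqref{lead} depends only on this germ.

If some entries of $v$ are infinite, but not all, replace them by a large integer. Then \eqref{lead} still gives the leading term. The new vector lies outside all the $C_S$, so $N_K=N_L$ near it. We take $\Theta$ to be the identity on these $X_v$, and on the zero arc.

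For $v$ finite, let $\ch(v)=\{S:v\in C_S\}$. This is a chain by lemma \ref{chain}. The germ of $N_K$ at $v$ depends on $K$ only through $\ch(v)\cap K$. Since $K$ is closed under taking non-empty subsets, $\ch(v)\cap K$ is an initial segment of $\ch(v)$. It is thus determined by its cardinality $r_K(v)$.

Let $O$ be an orbit of finite vectors under the symmetric group. The cardinalities $k_1<\dots<k_s$ of the members of $\ch(v)$ are the same for all $v\in O$. Sending $v$ to the member with $k_j$ elements defines an equivariant map from $O$ onto the set of subsets of $[n]$ with $k_j$ elements. All its fibres have the same cardinality, hence
$$\#\{v\in O:\ r_K(v)\geq j\}=\#O\cdot\varphi_{k_j}(K)\Big/\binom{n}{k_j}\qquad(1\leq j\leq s).$$
The right-hand side is the same for $K$ and $L$. So there exists a bijection $v\mapsto v'$ of $O$ with $r_K(v)=r_L(v')$.

For each $v\in O$, choose a permutation of coordinates $w_v$ with $w_v(v)=v'$. It maps $\ch(v)$ onto $\ch(v')$, hence $\ch(v)\cap K$ onto $\ch(v')\cap L$. Since $N_0$ is symmetric, we have $N_L\circ w_v=N_K$ near $v$. Define $\Theta=w_v$ on $X_v$. Formula \eqref{lead} completes the proof.
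\end{proof}

The map $\Theta$ commutes with $\R^*$. It takes $A_m(f_K)\cap X_v$ isomorphically onto $A_m(f_L)\cap X_{v'}$ and preserves $c$. This proves theorem \ref{main}.

\begin{rmk}
Theorem \ref{main} remains true for $f_K+c\sum_ix_i^d$ in place of $f_K$, with $d$ even and large and $c>0$. Indeed this changes neither the toric model with its multiplicities, nor the leading terms along arcs, nor the symmetry of the construction. For all but finitely many $c$, the complexifications of these polynomials have an isolated singularity at the origin, by semicontinuity of the Milnor number at $c=\infty$.
\end{rmk}

\subsection{Germs with the same zeta functions}

We first show that the zeta functions determine nothing about the homotopy type of $B_D(f)$, except possibly its Euler characteristic.

\begin{cor}
Let $X$ and $X'$ be non-empty finite complexes with the same Euler characteristic. There exist a set $D$ and two positive definite polynomials $f$ and $g$, with the same topological type and the same zeta functions, such that $B_D(f)\simeq X$ and $B_D(g)\simeq X'$.
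\end{cor}

\begin{proof}
Attaching a $k$-simplex along one vertex does not change the homotopy type of a simplicial complex. It adds one face of dimension $k$ and none of higher dimension. Attach such simplices to $X$ or to $X'$, by decreasing dimension, until the numbers of faces agree in every positive dimension. The numbers of vertices then agree as well, since the Euler characteristics are equal. Now apply theorem \ref{main}.
\end{proof}

\begin{cor}\label{count}
Let $n\geq3$ and $b=\binom{n}{\lfloor n/2\rfloor}$. There exist at least $2^b/\big((b+1)\,n!\big)$ polynomial germs in $n$ variables that have the same topological type and the same zeta functions, and no two of which are blow-analytically equivalent.
\end{cor}

\begin{proof}
Consider the complexes made of all non-empty sets with fewer than $\lfloor n/2\rfloor$ elements and of exactly $\lfloor b/2\rfloor$ sets with $\lfloor n/2\rfloor$ elements. They all have the same face numbers. There are $\binom{b}{\lfloor b/2\rfloor}\geq2^b/(b+1)$ of them, and an isomorphism class contains at most $n!$ of them.
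\end{proof}

For fixed $n$, no infinite family of this kind exists among the germs $f_N$.

\begin{prop}\label{finite}
For fixed $n$, only finitely many of the germs $f_N$ have a given naive zeta function.
\end{prop}

\begin{proof}
Associate to $N$ the ideal generated by the monomials $x^a$ such that $\langle a,\cdot\rangle\geq N$ on $Q$. It determines $N$. By a theorem of Maclagan \cite{Ma}, any infinite set of monomial ideals in $n$ variables contains two members one of which is included in the other. So it suffices to prove that $Z_{f_N}\neq Z_{f_{N'}}$ when $N\geq N'$ and $N\neq N'$.

Choose $v\in\Z_{>0}^n$ with $N(v)>N'(v)$. Put $r=2N'(v)$ and take $m\geq\max(r,v_1,\dots,v_n)$. For a germ $f$, let
$$W(f)=\{\gamma\in\mathcal L_m:\ \ord f\circ\gamma>r\}.$$
Then $\beta(W(f))=u^{mn}-\sum_{j\leq r}\beta(A_j(f))\,u^{(m-j)n}$ is determined by $Z_f$. By \eqref{lead} we have $W(f_{N'})\subset W(f_N)$, and the difference contains $X_v$. A non-empty Zariski constructible set has a non-zero virtual Poincar\'e polynomial \cite{MP}, so the two zeta functions differ.
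\end{proof}

\end{document}
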